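# Late-time matrix theory on plane waves for experiments of unlimited duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix theory on a singular plane wave is known to approach flat space matrix theory in experiments of fixed duration that start at a late time $t_0$. We remove the restriction on the duration. At every finite $N$, and for all states that end as supergravitons, the exact evolution approaches flat space scattering combined with free fall of the outgoing particles, in norm and uniformly on $[t_0,\infty)$. Exact solutions with any prescribed supergraviton future also exist at finite $t_0$. Excited fragments are included under a decay condition. For arbitrary states, we show that the flat space theory alone is accurate for durations $o(t_0^{2/3})$, and we find the correction that invalidates it at the scale $t_0^{2/3}$.

## 1 Introduction

Matrix theory [1] has been extended to plane waves with a light-like singularity [2, 3, 4]. The curvature of these backgrounds decays as $1/t^2$, and one expects the matrices to describe ordinary gravitons at late times. This is not automatic. The free propagation of gravitons rests on a supersymmetric cancellation, and the background breaks the supersymmetry responsible for it.

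The late-time dynamics was examined in [5], and a precise statement was obtained by Craps and Evnin [6]. In the 11-dimensional case, they proved that the evolution of a fixed state over an interval $[t_0,t_0+T]$ of fixed length tends to the flat space evolution as $t_0\to\infty$. They also observed that this cannot hold for unlimited $T$, even for a single particle. Outgoing gravitons and their amplitudes, however, are defined at $T=\infty$.

The flat space theory is now much better understood. It has exactly one zero-energy bound state for each $N$ [7], and it has positive-energy eigenstates for $N=2$ [8]. Qi has proved that each of its states decomposes at late times into freely moving bound fragments [9]. On the time-dependent side, the response of the $N=2$ bound state to a tidal pulse of finite duration has been analyzed in [10]. Wave operators are also known for ordinary particles with decaying interactions in a $1/t^2$ harmonic potential [11]. We know of no result that controls the state vector of a time-dependent matrix theory on an infinite interval.

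We shall provide such control. The correct late-time limit turns out to be flat space matrix theory with one modification: the straight trajectories of the outgoing fragments are replaced by geodesics. With this modification, the convergence holds uniformly for $0\le T<\infty$. We shall also construct the outgoing states of the time-dependent theory at finite $t_0$, and determine exactly when the unmodified approximation of [6] fails.

Two obstacles arise on infinite intervals. First, a supergraviton has no binding energy, and the tidal force acts on its long tail forever. Second, the tidal force accelerates the fragments without bound. In the background of [3, 6], their kinetic energy grows as fast as the mass of the modes that connect them, so estimates at bounded energy do not apply.

We shall deal with both obstacles by working with a supercharge. For the first, we use the finite propagation speed technique of [12, 13]. For the second, we extend the Born–Oppenheimer analysis developed in [14, 15, 16, 17, 7]. The projection of the supercharge onto the oscillator vacuum goes back to [16], and the first correction to that vacuum appears in [17, 7]. We rederive these steps and add a correction that keeps the estimate valid for momenta as large as the separation itself. The conclusion then follows from a variant of Cook's method [18] in which, as in [6], one differentiates an overlap.

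Our results have three limitations. They concern the 11-dimensional theory at fixed $N$, and not matrix string theory. The infinite time statements hold unconditionally for supergravitons, but require a decay condition for fragments with positive internal energy. Finally, we do not claim that the outgoing states exhaust the Hilbert space at finite $t_0$.

We begin with the model and the precise statements, and then treat finite times. The two obstacles are addressed in sections 4 and 5. Section 6 assembles the infinite time bound.

## 2 Matrix quantum mechanics

We consider the plane waves

$$ds^2=-2\,dt\,dx^- -\frac1{t^2}\sum_{a=1}^9k_a(z^a)^2dt^2+\sum_{a=1}^9(dz^a)^2,\qquad k_9=\min_ak_a<0 .\tag{1}$$

The vacuum equation is $\sum k_a=0$, so every non-flat vacuum wave of this form qualifies. We write $k_9=-n(n-1)$ with $n>1$. The background of [3, 6] has $k_1=\dots=k_8=1/4$ and $k_9=-2$, so that $n=2$.

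The center of mass decouples. We take $X^a\in su(N)$ anti-Hermitian, with scalar product $(X,X')=-\mathrm{Tr}\,XX'$. In suitable units the Hamiltonian is

$$H(t)=H_0+\frac{V(X)}{t^2},\qquad V=\frac12\sum_ak_a|X^a|^2,\qquad H_0=\frac12|P|^2+\frac14\sum_{a,b}|[X^a,X^b]|^2+H_F ,\tag{2}$$

where the fermion bilinear $H_F$ is linear in $X$. The real fermions obey $\{\theta^A_\alpha,\theta^B_\beta\}=\delta^{AB}\delta_{\alpha\beta}$, and all states are gauge invariant. Fix a real unit spinor $\epsilon$, and put $\lambda^a=\epsilon^T\gamma^a\theta$ and $\lambda^{ab}=\epsilon^T\gamma^{ab}\theta$. Then

$$H_0=Q^2,\qquad Q=(P^a,\lambda^a)+\tfrac12([X^a,X^b],\lambda^{ab}).\tag{3}$$

For a real invariant function $h(X)$,

$$i[Q,h]=(\nabla_ah,\lambda^a),\qquad (i[Q,h])^2=\tfrac12|\nabla h|^2 .\tag{4}$$

By Chernoff's theorem [12], $Q$ and its powers are essentially self-adjoint on smooth compactly supported states. The group $e^{isQ}$ preserves these states, and it enlarges supports by at most $|s|/\sqrt2$.

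The propagator $U(t,t')$ of (2) is obtained by the Galerkin method. The operator $\Lambda=1+Q^2+|X|^2$ has compact resolvent and form domain $\Sigma=D(Q)\cap D(|X|)$. By (4), $\pm i[H(t),\Lambda]\le C\Lambda$ on compact time intervals. Solutions of the Schrödinger equation projected onto spectral subspaces of $\Lambda$ are therefore uniformly bounded in $\Sigma$, and their weak limits solve the equation in the sense of forms. Scalar products of such solutions are conserved, which gives uniqueness and unitarity.

To describe $m$ separated fragments, choose block sizes $N_1+\dots+N_m=N$. Let $K$ be the block-diagonal subgroup, and split $su(N)=\mathfrak k\oplus\mathfrak m$ into block-diagonal and off-diagonal parts. Write

$$X=Y+W,\qquad Y=x+A,\tag{5}$$

where $W^a\in\mathfrak m$, $x$ is scalar on each block, and $A$ is traceless on each block. Thus $x$ encodes the centers $x_i\in\mathbb R^9$. We denote its conjugate momentum by $p$.

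A *chamber* is the set of $Y$ for which the spectra of the blocks of $Y^9$ lie in disjoint intervals, in a given order. Over a chamber we fix the gauge $W^9=0$. The Jacobian $\Delta$ is a constant times $|\det\mathrm{ad}\,Y^9|$, with the determinant taken on $\mathfrak m$. A $K$-invariant function on this slice, divided by $\Delta^{1/2}$, extends to a physical state of the same norm. We shall use this representation for separated fragments.

On the part of $\mathfrak m$ joining blocks $i$ and $j$, we have $\mathrm{ad}\,x^a=d^a\mathcal I$, with $d=x_i-x_j$ and $\mathcal I^2=-1$. Let $w^a=W^a-\hat d^a\hat d^bW^b$, where $\hat d=d/|d|$, and let $\pi$ be the momentum conjugate to $w$. The off-diagonal modes have the oscillator Hamiltonian

$$h_{ij}=\tfrac12|\pi|^2+\tfrac12|d|^2|w|^2+\tfrac i2(\mathcal I\theta,d^a\gamma^a\theta).\tag{6}$$

For each complex matrix entry, the bosons have ground energy $8|d|$. The fermions fill an eight-dimensional eigenspace of $d^a\gamma^a$ and contribute $-8|d|$. Hence $\sum_{i<j}h_{ij}$ has a unique normalized zero mode $\omega_0(x)$, which is even and $K$-invariant.

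We fix its phase by taking a positive Gaussian and filling a real, oriented, orthonormal basis of each eigenspace. The orientation can be chosen continuously because $S^8$ is simply connected. In particular, $\omega_0$ is real in the occupation number basis. We define $J_0u=\omega_0(x)u(Y)$, summed over the $m!$ chambers, so that $\|J_0\|\le\sqrt{m!}$.

An asymptotic state is a superposition of products $u=f\otimes\phi$. Here $f$ is a wave function of the centers and their fermions, and $\phi=\phi_1\otimes\dots\otimes\phi_m$ is a product of normalized eigenstates of the flat $SU(N_i)$ Hamiltonians, with total energy $E$. Let $U_{\rm as}$ be the propagator for free fall, and $\Omega$ the flat space wave operator:

$$H_{\rm as}(t)=\tfrac12|p|^2+E+\frac{V(x)}{t^2},\qquad \Omega u=\lim_{T\to\infty}e^{iH_0T}J_0\,e^{-i(|p|^2/2+E)T}u .\tag{7}$$

For $m=1$ we set $J_0=\Omega=1$. Theorem 3.1 of [9] states that the flat wave operators exist and that their sum over partitions is unitary, once the asymptotic states are given the proper exchange symmetry and normalization. (The choice of slice does not affect the limit, since slices differ by gauge rotations through angles $O(|d|^{-3/2})$.) Of the three results below, only the last uses this theorem in its proof.

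We call an eigenstate $\phi_i$ *admissible* if it has zero energy, or if

$$\|1_{|X|>\rho}\,\phi_i\|\le C\rho^{-\sigma}\tag{8}$$

for some $\sigma>1/2$. A finite mean square radius is more than enough. Admissible asymptotic states are those in the closed span of the products with admissible $\phi_i$. They include all states of any number of supergravitons.

Our main result is that, for every $N$ and every admissible $u$,

$$\boxed{\;\lim_{t_0\to\infty}\ \sup_{t\ge t_0}\ \big\|U(t,t_0)\,\Omega u-\Omega\,U_{\rm as}(t,t_0)\,u\big\|=0 .\;}\tag{9}$$

Second, for every $t_0>0$ and every admissible $u$, the following limits exist and coincide:

$$\Omega(t_0)u=\lim_{t\to\infty}U(t_0,t)\,J_0\,U_{\rm as}(t,t_0)u=\lim_{t\to\infty}U(t_0,t)\,\Omega\,U_{\rm as}(t,t_0)u .\tag{10}$$

Third, let $V_\infty$ equal $\Omega V(p)\Omega^\dagger$ on the scattering states of $H_0$ and vanish on its eigenstates. For every state $\psi$, with no admissibility condition, and every $M>0$,

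$$\lim_{t_0\to\infty}\ \sup_{0\le T\le Mt_0^{2/3}}\Big\|U(t_0+T,t_0)\psi-e^{-iH_0T}\exp\Big(-\frac{iT^3}{3t_0^2}V_\infty\Big)\psi\Big\|=0 .\tag{11}$$

In the proofs it will be useful to switch the wave off at a time $t_1\in[t_0,\infty]$. We therefore replace $1/t^2$ by the function $\vartheta(t)$ that equals $1/t^2$ for $t<t_1$ and vanishes afterwards. We write $T=t-t_0$ and assume $t_0\ge1$; for smaller $t_0$, (10) follows by composing with a finite evolution. Constants $C$ may depend on $N$, the $k_a$, and the chosen states and cutoff functions, but never on $t$, $t_0$ or $t_1$.

## 3 Finite time evolution

A single particle suggests the form of (11). On the straight trajectory $x=pT$, the tidal term accumulates the phase $T^3V(p)/3t_0^2$ as long as $T\ll t_0$. We shall now show that the interacting theory behaves in the same way.

Let $\varphi$ be smooth and compactly supported, and put $\varphi_T=e^{-iH_0T}\varphi$. For bounded smooth $h$, (4) gives

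$$\frac d{dT}\|h\varphi_T\|\le\sqrt2\,\big\||\nabla h|\,(Q\varphi)_T\big\| .$$

Take $h$ to be a truncation of $(1+|X|^2)^{j/2}$. Since $Q\varphi$ is again smooth and compactly supported, induction on $j$ yields

$$\big\||X|^j\varphi_T\big\|\le C_j(1+T)^j .\tag{12}$$

Duhamel's formula then gives

$$\|U(t_0+T,t_0)\varphi-\varphi_T\|\le C\,T(1+T)^2/t_0^2 .\tag{13}$$

At fixed $T$, this contains the convergence established in [6].

We next claim that

$$V_T\varphi\equiv T^{-2}e^{iH_0T}Ve^{-iH_0T}\varphi\longrightarrow V_\infty\varphi\qquad(T\to\infty).\tag{14}$$

By [9], $\varphi_T$ approaches in norm the sum of its bound part and of freely moving fragment states. Apply $h(V(X)/T^2)$ to this sum, with $h$ bounded and uniformly continuous. On the bound part it can be replaced by $h(0)$ in the limit. On a fragment state, $A$ and $W$ stay bounded in probability, while $x/T$ equals $p+x(0)/T$ in the Heisenberg picture. There it can be replaced by $h(V(p))$. The case $j=3$ of (12) shows that the region $|V|>LT^2$ contributes at most $CL^{-1/2}$ to $V_T\varphi$ for $T\ge1$. We can therefore remove the truncation, and (14) follows.

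Now set $t_1=\infty$ and $\nu=T^3/3t_0^2$. The interaction picture state $\xi=e^{iH_0T}U(t,t_0)\psi$ satisfies

$$i\frac{d\xi}{d\nu}=\frac{t_0^2}{t^2}V_T\,\xi .$$

By density, we may assume that $\psi$ has bounded energy. The operator $V_\infty$ commutes with $H_0$ and obeys $|V_\infty|\le CH_0$, so the path $\zeta(\nu)=e^{-i\nu V_\infty}\psi$ is smooth in the graph norm of $H_0$. Given $\varepsilon>0$, we can thus find a polynomial $\varphi(\nu)$ with smooth compactly supported coefficients such that

$$\|\varphi-\zeta\|+\|i\varphi'-V_\infty\varphi\|\le\varepsilon\qquad\text{on }[0,M^3/3].$$

On this interval, Duhamel's formula gives

$$\|\xi-\zeta\|\le\Big(2+\frac{M^3}3\Big)\varepsilon+\int_0^{M^3/3}\Big\|\Big(\frac{t_0^2}{t^2}V_T-V_\infty\Big)\varphi(\nu)\Big\|\,d\nu .$$

At fixed $\nu>0$, the limit $t_0\to\infty$ sends $T\to\infty$ and $t/t_0\to1$. The integrand therefore tends to zero by (14), and it is bounded by $C(1+\nu^{-2/3})$ by (12). This proves (11).

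The quadratic form $V(p)$ is not identically zero, so $V_\infty$ has purely continuous spectrum on scattering states. The extra factor in (11) therefore changes every state that has a scattering component. We conclude that the flat space approximation holds for $T=o(t_0^{2/3})$, and that for every such state it fails at $T=Mt_0^{2/3}$, however small $M$ is.

## 4 Bound fragments in the tidal field

We now show that a fragment can withstand the tidal force indefinitely. Until the last paragraph of this section, $\phi$ denotes an admissible eigenstate of a single block.

For zero-energy states, we need one result of [7], the exterior estimate stated in its section 1.3. There are constants $c,R_0>0$, depending on the rank, such that

$$\big\||X|\,Q\varphi\big\|\ge c\|\varphi\|\tag{15}$$

for all gauge invariant $\varphi\in D(Q)$ with compact support in $|X|>R_0$.

Let $\chi$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 beyond 2. Suppose $Q\phi=0$, and apply (15) to $h\,\chi(|X|/L)\phi$ with

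$$h=\big(1-\chi(|X|/2R_0)\big)\min(|X|,L')^\sigma .$$

The term containing the derivative of $\chi(|X|/L)$ vanishes as $L\to\infty$, because $\phi$ is normalizable. Using (4), we are left with $c\|h\phi\|\le\sigma\|h\phi\|+C$, uniformly in $L'$. Thus a zero-energy state satisfies (8) for $0<\sigma<c$. This exponent may be very small, and the construction below is designed to tolerate that.

If $g$ is a Schwartz function with compactly supported Fourier transform, then $g(Q)$ enlarges supports by a bounded distance, and so preserves (8). For $E>0$, we can choose such functions to separate the eigenvalues $\pm\sqrt E$. We may therefore assume that $Q\phi=q\phi$, and also that $\sigma<1$.

Take such a $g$, with $g(0)=1$ and Fourier transform supported in $[-1,1]$. For $\rho\ge1$, define

$$\phi^{(\rho)}=g\big(\rho(Q-q)\big)\,\chi(|X|/\rho)\,\phi=\phi-g\big(\rho(Q-q)\big)\big(1-\chi(|X|/\rho)\big)\phi .\tag{16}$$

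The first expression shows that $\phi^{(\rho)}$ is smooth and supported in $|X|\le3\rho$. The second expression, the spectral theorem and (8) give

$$\|(Q-q)^j(\phi^{(\rho)}-\phi)\|\le C_j\rho^{-j-\sigma},\qquad\|\partial_\rho\phi^{(\rho)}\|\le C\rho^{-1-\sigma},\qquad\|V\phi^{(\rho)}\|\le C\rho^{2-\sigma}.\tag{17}$$

For the last bound, compare $\phi^{(\rho)}$ with $\phi$ on the ball $|X|\le3\rho$. Since $H_0-E=(Q-q)^2+2q(Q-q)$, we also have

$$\|(H_0-E)\phi^{(\rho)}\|\le C\big(\rho^{-2-\sigma}+|q|\rho^{-1-\sigma}\big).$$

We now let $\rho$ grow with time, and use $\vartheta\le T^{-2}$. For $q=0$ we choose $\rho=T^{1/2}$. The energy error, the tidal term and the time derivative are then all $O(T^{-1-\sigma/2})$, which is integrable for any $\sigma>0$. For $q\ne0$ we choose $\rho=T^{2/3}$. They are then all $O(T^{-2(1+\sigma)/3})$, which is integrable for $\sigma>1/2$.

Return to a product $\phi=\phi_1\otimes\dots\otimes\phi_m$, and let $Q_A$ be the sum of the internal supercharges. Taking the product of the states (16), we obtain smooth invariant states $\phi_T$ supported in $|A|\le CT^{2/3}$. For some $0<\delta\le1/6$ and all $T\ge1$, they satisfy

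$$\begin{gathered}\|\phi_T-\phi\|\le CT^{-\delta},\qquad\|Q_A\phi_T\|+\|Q_A^2\phi_T\|\le C,\\ \big\|\big(i\partial_T+E-Q_A^2-\vartheta V(A)\big)\phi_T\big\|\le CT^{-1-\delta}.\end{gathered}\tag{18}$$

## 5 Adiabaticity of the off-diagonal modes

Let $m\ge2$, and let $Q_K=(p^a,\lambda^a)+Q_A$ be the supercharge of the block-diagonal variables. We shall construct a correction $J$ of $J_0$ for which $QJ-JQ_K$ is small even at large $p$. We work in a single chamber. The block-diagonal variables will be called slow, and the others fast.

Let $e$ and $\kappa$ run over orthonormal bases of $\mathfrak m$ and $\mathfrak k$, and define $\xi_e\in\mathfrak m$ by $[\xi_e,Y^9]=e$. The gauge generator on the fermions is $S(\xi)=\frac12\sum_{e'}([\xi,e'],\theta_\beta)(e',\theta_\beta)$, where $e'$ runs over both bases. The Gauss law determines the momentum normal to the slice:

$$(e,P^9)=-iS(\xi_e)-\sum_{a\le8}([\xi_e,X^a],P^a).\tag{19}$$

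Inserting this into (3) and conjugating with $\Delta^{1/2}$, we obtain the exact decomposition

$$Q=Q_K+D+B+L^IP_I ,\tag{20}$$

where $P_I$ are the components of $P_Y$, and

$$\begin{aligned}
D&=(P_W^a,\lambda^a)+([Y^a,W^b],\lambda^{ab})-\sum_e(e,\lambda^9)([\xi_e,Y^a],P_W^a),\\
B&=\tfrac12([W^a,W^b],\lambda^{ab})+\tfrac i2(\nabla\log\Delta,\lambda^9)-\sum_e(e,\lambda^9)\big\{iS(\xi_e)+([\xi_e,W^a],P_W^a)\big\},\\
L^IP_I&=-\sum_e(e,\lambda^9)([\xi_e,W^a],P_Y^a).
\end{aligned}\tag{21}$$

In these sums $W^9=P_W^9=0$. Under the scaling $Y\to sY$, $W\to s^{-1/2}W$, the operators $D$, $B$ and $L^I$ have degrees $\frac12$, $-1$ and $-\frac32$. Neither $D$ nor $L^I$ contains slow fermions. The operator $B$ is at most linear in them, because $([\xi_e,\kappa],\kappa')=0$.

The connected center of $K$ acts trivially on the slow variables. We may therefore restrict the fast Hilbert space to vectors invariant under it, and every coefficient in (21) preserves this restriction.

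At $A=0$, the operator $D$ is a sum over pairs of blocks of the anticommuting terms $(\pi^a,\lambda^a)+d^a(\mathcal Iw^b,\lambda^{ab})$. Here $\pi^a=P_W^a$ for $a\le8$, and $\pi^9=-\sum_{a\le8}d^aP_W^a/d^9$. We square these terms using the Fierz identity that underlies (3), namely that the symmetric part of $\sum_b(\gamma^b\epsilon)(\gamma^{bc}\epsilon)^T$ is $\frac12(\epsilon^T\gamma^c\epsilon-\gamma^c)$. The result is

$$D(x)^2=\sum_{i<j}h_{ij}+(\epsilon^T\gamma^a\epsilon)\sum_{i<j}d^a\big\{(\mathcal Iw,\pi)-\tfrac i2(\mathcal I\theta,\theta)\big\}.\tag{22}$$

The last sum is the generator of the central element $x^a$, and it vanishes on our fast space. Thus $D(x)$ has the single zero mode $\omega_0$ and a gap.

This zero mode survives at $A\ne0$. Let $x$ range over a compact set $\mathcal K$ in the chamber, and let $\mathcal B^j$ be the domain of $(1+|W|^2+|P_W|^2)^{j/2}$ in the fast space. We shall need only $j\le4$. The map $D(Y):\mathcal B^{j+1}\to\mathcal B^j$ depends smoothly on $Y$. At $A=0$, its even-to-odd part is surjective with a one-dimensional kernel, and its odd-to-even part is injective with a range of codimension one. Both properties are stable under small perturbations.

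For $|A|\le\varepsilon_0$, there is consequently a smooth, even, normalized zero mode $\omega(Y)$. We fix its phase by $\langle\omega_0(x),\omega(Y)\rangle>0$. Since $D$ is symmetric, its range is $\omega^\perp$. Let $G(Y):\mathcal B^j\to\mathcal B^{j+1}$ be the inverse of $D$ on $\omega^\perp$, extended by zero on $\omega$. It is smooth in $Y$, and both $\omega$ and $G$ are $K$-equivariant by uniqueness.

Scaling, implemented unitarily on functions of $W$, extends these objects to

$$x/r\in\mathcal K,\qquad|A|\le\varepsilon_0r,\qquad r\ge1 .$$

Then $\omega$ has degree $0$, $G$ has degree $-\frac12$, and a $Y$-derivative lowers the degree by one. We write $O_\mu$ for a fast vector of degree at most $\mu$, possibly multiplied by slow fermions. Its norm is $O(r^\mu)$.

For a $K$-invariant slow wave function $u$, (20) gives

$$Q(\omega u)=\omega\,Q_Ku+\omega_1u+L^I\omega\,P_Iu+O_{-5/2}\,u,\qquad\omega_1=B\omega-i\lambda^I\partial_I\omega .\tag{23}$$

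The term $\omega_1$ has degree $-1$, which would not be integrable in time. It has the form $a_0+\sum_la_l\theta_l$, where $\theta_l$ are the slow fermions, $a_0$ is an odd fast vector and the $a_l$ are even. Its component along the vacuum is therefore $\Gamma(Y)=\sum_l\langle\omega,a_l\rangle\theta_l$. We claim that $\Gamma$ vanishes at $A=0$.

The derivative term in $\omega_1$ contributes $\langle\omega,\partial_I\omega\rangle$. This vanishes along $x$ because $\omega_0$ is real and normalized, and along $A$ by normalization and our choice of phase. The first term of $B$ contributes $\langle[W^a,W^b]\rangle$. This vanishes because the covariance of the Gaussian is diagonal in color. The last term of $B$ is odd in the fast fermions and does not contribute.

There remain the Jacobian term and the part of $S(\xi_e)$ that contains a slow fermion. With $M_\kappa=\mathrm{ad}\,\kappa\,(\mathrm{ad}\,x^9)^{-1}$ acting on $\mathfrak m$, they give

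$$\Gamma(x)=\frac i2\sum_\kappa(\mathrm{tr}\,M_\kappa)(\kappa,\lambda^9)-i\sum_{\kappa,e}\big\langle(e,\lambda^9)(M_\kappa e,\theta_\beta)\big\rangle(\kappa,\theta_\beta).\tag{24}$$

The matrix $M_\kappa$ is symmetric, being a product of commuting antisymmetric matrices. In the ground state of (6), $\langle(e,\theta_\alpha)(e',\theta_\beta)\rangle$ equals $\frac12(e,e')\delta_{\alpha\beta}$ plus a multiple of $(e,\mathcal Ie')(\hat d^a\gamma^a)_{\alpha\beta}$. The second piece is antisymmetric in color and drops out of (24). The first piece cancels the Jacobian term. Since $\Gamma$ is smooth and has degree $-1$, we find

$$\|\Gamma(Y)\|\le C|A|/r^2 .\tag{25}$$

The rest of $\omega_1$ is removed by $J_1=-G\omega_1$, which has degree $-\frac32$. Indeed, $DJ_1=-\omega_1+\omega\Gamma$. The vector $Ga_0$ is even and the $Ga_l$ are odd, so moving $Q_K$ through $J_1$ produces anticommutators:

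$$\begin{aligned}Q(\omega+J_1)u={}&(\omega+J_1)Q_Ku+\omega\Gamma u+\Big(L^I\omega\,P_I+\sum_lGa_l\,\{Q_K,\theta_l\}\Big)u\\&+O_{-5/2}\,u+O_{-3}P_Yu .\end{aligned}\tag{26}$$

Each $\{Q_K,\theta_l\}$ is a linear combination of components of $p$, $P_A$ and $[A^a,A^b]$. The bracket in (26) thus contains a part $\tilde a^Ip_I$, where the $\tilde a^I$ have degree $-\frac32$. At bounded momenta this part would be harmless. For $n=2$, however, the tidal force produces $|p|\sim r^{1/2}$, and it is again of order $1/r$.

Fortunately, the $\tilde a^I$ are odd and contain no slow fermions. Being odd, they are orthogonal to $\omega$ and can be inverted. We define

$$J=\omega+J_1+J_2,\qquad J_2=-(G\tilde a^I)\,p_I .\tag{27}$$

Then $DJ_2=-\tilde a^Ip_I$. The vectors $G\tilde a^I$ have degree $-2$, are even, and contain no slow fermions, and $p$ commutes with $Q_K$. Hence $Q_KJ_2-J_2Q_K$ involves only derivatives of $G\tilde a^I$, and no term of order $|p|^2/r^2$ arises. The remainder $R=QJ-JQ_K$ is therefore

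$$R=\omega\Gamma+O_{-3/2}P_A+O_{-3/2}[A,A]+O_{-5/2}+O_{-3}P_Y+O_{-7/2}P_Yp .\tag{28}$$

Suppose that $u$ is smooth and supported in $x/r\in\mathcal K$, $|A|\le\rho$, with $1\le\rho\le\varepsilon_0r$. Since $H_F$ is linear in the matrices, (2) and (3) applied to the blocks give

$$\|P_Au\|+\|[A,A]u\|\le C\big(\|Q_Au\|+\rho^{1/2}\|u\|\big).$$

The same holds with $pu$ in place of $u$. Define $\|u\|_*=\sum\|Q_A^j(p/r)^\alpha u\|$, where the sum is over $j\le1$ and $|\alpha|\le2$. From (25), (27) and (28), we conclude that

$$\|Ru\|\le C\,\frac{\rho^{1/2}}{r^{3/2}}\,\|u\|_*,\qquad\|(J-J_0)u\|\le C\,\frac\rho r\Big(\|u\|+\frac{\|pu\|}r\Big).\tag{29}$$

Finally, $V(X)=V(Y)+V(W)$, and $V(Y)$ commutes with $\omega+J_1$. Both $V(W)$ and $[V(Y),J_2]$ have degree $-1$, so

$$\big\|\big(V(X)J-JV(Y)\big)u\big\|\le Cr^{-1}\|u\|_* .\tag{30}$$

## 6 Infinite time evolution

We first describe the free fall of the centers. Let $r_a$ and $c_a$ solve $\ddot y+k_a\vartheta y=0$, with initial data $(r_a,\dot r_a)=(0,1)$ and $(c_a,\dot c_a)=(1,0)$ at $t_0$. The Heisenberg positions are $r_ap^a+c_ax^a$. We use $r=r_9$ as the separation scale. Before $t_1$,

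$$r=\frac{t_0}{2n-1}\big(\tau^n-\tau^{1-n}\big),\qquad\tau=t/t_0 .$$

The other solutions are combinations of powers of $\tau$, possibly with complex exponents or a logarithm. They grow with a smaller exponent unless $k_a=k_9$. After $t_1$, all solutions continue linearly. It follows that

$$T\le r\le T\dot r\le Cr,\qquad|\dot r_a|\le C\dot r,\qquad|\dot c_a|\le C\dot r/t_0 .\tag{31}$$

Put $\beta_a=r_a/r$ and $\mu_a=c_a/r$, so that $x/r$ becomes $\beta p+\mu x$ in the Heisenberg picture. Note that $\beta_9=1$. Before $t_1$, both $\beta_a$ and $t_0\mu_a$ are fixed functions of $\tau$. At $\tau=1$, the first is regular and the second has a simple pole. At infinity, their $\tau$-derivatives are $O(\tau^{-1-\gamma})$ for some $\gamma>0$. After $t_1$, they are ratios of linear functions and hence monotone. Together with (31), this gives

$$|\beta|+\int_t^\infty|\dot\beta|\,dt'\le C,\qquad|\mu|+\int_t^\infty|\dot\mu|\,dt'\le C\Big(\frac1T+\frac1{t_0}\Big).\tag{32}$$

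Next we need to know that the exact evolution gains energy no faster than a falling particle. For a solution $\psi(t)\in\Sigma$, let

$$\ell=\big\||X|\psi\big\|,\qquad v^2=2\|Q\psi\|^2+2\vartheta\langle\psi,V_+\psi\rangle,$$

where $V=V_+-V_-$ is split according to the signs of the $k_a$. Since $\vartheta$ is non-increasing, (4) gives

$$\frac d{dt}\frac{v^2}2\le\vartheta\langle\psi,i[Q^2,V_-]\psi\rangle\le|k_9|\vartheta\,v\ell,\qquad\frac d{dt}\frac{\ell^2}2\le v\ell .$$

These inequalities are justified, in integrated form, by first using bounded truncations of the quadratic functions and replacing the observable $Q^2$ by $Q^2/(1+\varepsilon Q^2)$. We thus have $\dot\ell\le v$ and $\dot v\le|k_9|\vartheta\ell$. The pair $(r,\dot r)$ satisfies the corresponding equalities, so by comparison

$$\ell\le Cr,\quad v\le C\dot r\ \text{ at one time}\quad\Longrightarrow\quad\ell\le Cr,\quad v\le C\dot r\ \text{ at all later times}.\tag{33}$$

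We can now build an approximate solution. Let $f$ be a Schwartz function, and let $\eta(x)$ be smooth with compact support $\mathcal K$ in one chamber. Denote the propagator of the centers by $U_x$, and set

$$f_t=\eta(\beta p+\mu x)f,\qquad u(t)=U_x(t,t_0)f_t\otimes e^{-iET}\phi_T,\qquad\Phi(t)=Ju(t).\tag{34}$$

Writing $\eta$ as a Fourier integral shows that $f_t$ depends smoothly on $(\beta,\mu)$ as a Schwartz function. By (32), its Schwartz seminorms are bounded for $T\ge1$.

Since $U_xf_t=\eta(x/r)U_xf$, the state $u$ is supported in $x/r\in\mathcal K$, $|A|\le CT^{2/3}$. Section 5 therefore applies once $T$ exceeds a constant. The Heisenberg momenta are $\dot r_ap^a+\dot c_ax^a$, so each factor of $p$ acting on $u$ costs at most $C\dot r\le Cr$. With (18), this gives $\|u\|_*\le C$ and $\|Q_Ku\|_*\le C\dot r$. Using $r\ge T$ in (29), we find

$$\|Ru\|\le Cr^{-1}T^{-1/6},\qquad\|RQ_Ku\|\le C\dot r\,r^{-1}T^{-1/6}.\tag{35}$$

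The defect $\mathcal E=(i\partial_t-Q_K^2-\vartheta V(Y))u$ is supported in the same region. Write $\|f\|_1=\|f\|+\|xf\|+\|pf\|$. Then (18) and (29) give

$$\|J\mathcal E\|\le C\big(T^{-1-\delta}+\|\dot f_t\|_1\big).\tag{36}$$

Let $\psi(t)$ be the exact solution that equals $\Phi$ at $t_*=t_0+T_*$, with $T_*$ sufficiently large. By (29), (31) and (35), it satisfies the hypothesis of (33) at $t_*$, with a constant independent of $t_*$. Hence $\|Q\psi(t)\|\le C\dot r$ for all $t\ge t_*$. Using $QJ=JQ_K+R$ twice, we obtain

$$-i\frac d{dt}\langle\psi,\Phi\rangle=\langle Q\psi,Ru\rangle+\langle\psi,RQ_Ku\rangle+\vartheta\big\langle\psi,\big(V(X)J-JV(Y)\big)u\big\rangle-\langle\psi,J\mathcal E\rangle .\tag{37}$$

The growing velocity enters the first two terms only through $\dot r/r\le C/T$, so both are $O(T^{-7/6})$. The third term is $O(T^{-3})$ by (30), and the fourth is bounded by (36).

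We insert these bounds into the identity

$$\|\psi(t)-\Phi(t)\|^2=\Big[\|\Phi\|^2-2\,\mathrm{Re}\langle\psi,\Phi\rangle\Big]_{t_*}^t .$$

Since $J_0$ is isometric in one chamber, $\|\Phi\|=\|f_t\|+O(T^{-\delta})$. Moreover, $\Phi$ differs by $O(T^{-\delta})$ from the simpler state $\Psi(t)=J_0U_{\rm as}(t,t_0)(f_t\otimes\phi)$. We arrive at the central bound

$$\|U(t,t_*)\Psi(t_*)-\Psi(t)\|^2\le CT_*^{-\delta}+C\int_{t_*}^\infty\|\dot f_{t'}\|_1\,dt'\qquad\text{for all }t\ge t_* .\tag{38}$$

It is uniform in $t_0$ and $t_1$. For $m=1$ the same bound, without the integral, follows directly from (18) and Duhamel's formula. The arguments below then apply with $f$ and $\eta$ omitted.

We first derive (9). By linearity and density, we may take $u=f\otimes\phi$, where the Fourier transform of $f$ is smooth and compactly supported in one chamber. As $\beta$ ranges over a bounded box with $\beta_9=1$ and $p$ ranges over this support, $\beta p$ stays in a compact subset of the chamber. Choose $\eta=1$ on that subset.

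At $\mu=0$ we then have $\eta(\beta p+\mu x)f=f$ for every $\beta$ in the box. Smooth dependence on the parameters gives $\|f_t-f\|\le C|\mu|$ and $\|\dot f_t\|_1\le C(|\mu||\dot\beta|+|\dot\mu|)$. By (32),

$$\sup_{t\ge t_*}\|f_t-f\|+\int_{t_*}^\infty\|\dot f_t\|_1\,dt\le C\Big(\frac1{T_*}+\frac1{t_0}\Big).\tag{39}$$

The choice $t_1=t_0$ is flat space, where $\beta=1$, $\mu=1/T$ and the term $1/t_0$ is absent. In this case, (38) and (39) show that $\Omega$ exists on admissible states and preserves the norm of the states just chosen.

For any finite $t_1$, the evolution after $t_1$ is flat. The wave operator of the truncated wave is therefore

$$\lim_{t\to\infty}U(t_0,t)J_0U_{\rm as}(t,t_0)u=U(t_0,t_1)\,\Omega\,U_{\rm as}(t_1,t_0)u\equiv\Omega(t_0,t_1)u .\tag{40}$$

The propagators between $t_0$ and $t_1$ are those of the original plane wave. Sending $t\to\infty$ in (38) and using (39), we obtain

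$$\big\|\Omega(t_0,t_1)u-U(t_0,t_*)J_0U_{\rm as}(t_*,t_0)u\big\|^2\le C\big(T_*^{-\delta}+t_0^{-1}\big).\tag{41}$$

Now fix $T_*$ and let $t_0\to\infty$. By (13) and its analogue for the centers, the two propagators displayed in (41) converge strongly to their flat counterparts, uniformly in $t_1$. Comparing with (41) at $t_1=t_0$ gives

$$\limsup_{t_0\to\infty}\ \sup_{t_1\ge t_0}\|\Omega(t_0,t_1)u-\Omega u\|\le CT_*^{-\delta/2}.$$

Here $T_*$ can be taken arbitrarily large. By unitarity, the norm on the left is the norm in (9) at $t=t_1$. This proves (9).

To derive (10), we keep $t_0$ fixed. For the untruncated wave, $(\beta,\mu)$ has a limit $(\beta_\infty,\mu_\infty)$. The ninth component of $\beta_\infty p+\mu_\infty x$ is $p^9$ plus a multiple of $x^9$, which is unitarily equivalent to $p^9$. The walls between chambers therefore carry no spectral weight. Given a Schwartz function $f$ and $\varepsilon>0$, we can thus choose $\eta$, now a sum of cutoffs in different chambers, such that

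$$\|\eta(\beta_\infty p+\mu_\infty x)f-f\|<\varepsilon .$$

The variation of $(\beta,\mu)$ on $[t_*,\infty)$ tends to zero as $t_*\to\infty$, uniformly in $t_1\ge t_*$. Before $t_1$, this follows from the $O(\tau^{-1-\gamma})$ bound on the derivatives. After $t_1$, the variation of $\beta_a$ equals $|\dot r_a/\dot r-r_a/r|=(r/\dot r)|\dot\beta_a|$ evaluated at $t_1$. This is $O((t_1/t_0)^{-\gamma})$, and the same argument applies to $\mu_a$.

We apply (38) to each chamber, with $\|\dot f_t\|_1\le C(|\dot\beta|+|\dot\mu|)$, and add the results. For $u=f\otimes\phi$, this gives

$$\limsup_{t_*\to\infty}\ \sup_{t_1\ge t_*}\big\|\Omega(t_0,t_1)u-U(t_0,t_*)J_0U_{\rm as}(t_*,t_0)u\big\|\le2\sqrt{m!}\,\varepsilon .$$

Since $\varepsilon$ is arbitrary, both families in (10) are Cauchy and have the same limit. They are uniformly bounded, so (10) extends to all admissible $u$.

Finally, (9) and (10) together imply that $\Omega(t_0)u\to\Omega u$. For any initial state $\psi$ prepared at $t_0$, the exact amplitude to end in the admissible state $u$ therefore satisfies

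$$\lim_{t_0\to\infty}\langle\Omega(t_0)u,\psi\rangle=\langle\Omega u,\psi\rangle .\tag{42}$$

## 7 Conclusions

We have shown that the space-time interpretation of matrix theory on a plane wave persists over infinite times. At every finite $N$, each state of freely falling supergravitons is the future of an exact solution. No force between the fragments survives, no additional long-range phase is needed, and the polarization states of each supergraviton remain degenerate. As the initial time grows, the amplitudes for these states tend to those of flat space matrix theory, even though the flat evolution itself ceases to approximate the state vector after a time of order $t_0^{2/3}$.

If every positive-energy eigenstate of rank at most $N$ is admissible, the completeness theorem of [9] makes (9) a statement about every state. Whether this decay always holds is a question about the flat space theory alone, and we leave it open.
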